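\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FS}{\textsc{Feature Selection}}
\newcommand{\CCO}{\textsc{Constrained Clustering with Outliers}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
#1\\[3pt]\emph{Input:} #2\\[3pt]\emph{Task:} #3\end{minipage}}\end{center}}

\title{Feature Selection for Categorical Data Clustering:\\ A Short Proof by Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \FS{} we are given $n$ points with $m$ features over a finite alphabet $\Sigma$. We may discard $\ell$ features, and must then split the points into $k$ clusters of total Hamming cost at most $B$. Bandyapadhyay, Fomin, Golovach and Simonov solved this problem in time $f(k,B,|\Sigma|)\cdot m^{g(k,|\Sigma|)}\cdot n^2$, by way of an algorithm for \CCO. Their proof builds a hypergraph from $k$-tuples of points, sparsifies a pattern in it by random sampling, and finds the pattern with Marx's subhypergraph enumeration theorem.

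We give an elementary, self-contained proof of both results that needs none of these steps. They are replaced by one search tree with multiplicative weights, whose analysis consists of three one-line inequalities. The algorithms are deterministic and meet the original time bounds, with the quadratic factor reduced to a linear one.
\end{abstract}

\section{Introduction}

A data set may have a clear cluster structure that is hidden by irrelevant attributes. Feature selection tries to expose the structure by discarding some attributes before clustering. For categorical data, each attribute takes one of finitely many values, and two records are compared by counting the attributes on which they disagree.

Bandyapadhyay, Fomin, Golovach and Simonov~\cite{BFGS} formalized this task. They proved that it is fixed-parameter tractable in the cost of the clustering when the alphabet and the number of clusters are fixed, however many features may be discarded. The main difficulty is to locate the few coordinates in which an unknown center differs from a known member of its cluster. In~\cite{BFGS}, as in related work, this difficulty is passed to a theorem of Marx~\cite{Marx} on hypergraphs of small fractional edge cover number. The purpose of this paper is to show that these coordinates can be found directly.

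\section{Our results}

We write $[n]=\{1,\dots,n\}$ and denote the Hamming distance by $d_H$. Throughout, $\bm A$ is an $m\times n$ matrix over a finite alphabet $\Sigma$. Its columns $\bm a^1,\dots,\bm a^n$ are the points and its rows are the features. For $O\subseteq[m]$, the vector $\bm a^j_{-O}$ is $\bm a^j$ without the coordinates in $O$.

\defproblem{\FS}
{A matrix $\bm A\in\Sigma^{m\times n}$ and integers $k\ge1$ and $B,\ell\ge0$.}
{Find a set $O\subseteq[m]$ with $|O|\le\ell$, a partition $I_1,\dots,I_k$ of $[n]$, and centers $\bm c_1,\dots,\bm c_k\in\Sigma^{[m]\setminus O}$ with $\sum_{i=1}^k\sum_{j\in I_i}d_H(\bm a^j_{-O},\bm c_i)\le B$, or report that none exist.}

The main result of~\cite{BFGS} solves this problem in time $f(k,B,|\Sigma|)\cdot m^{g(k,|\Sigma|)}\cdot n^2$, where $g(k,|\Sigma|)=O(|\Sigma|^k)$. We prove it in the following form.

\begin{theorem}\label{thm:fs}
There is a computable function $f$ and a deterministic algorithm that solves \FS{} in time $f(k,B,|\Sigma|)\cdot m^{3|\Sigma|^k+1}\cdot n$.
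\end{theorem}

As in~\cite{BFGS}, the theorem is derived from a more general one, in which points are discarded and the centers are tied together by a relation in each coordinate.

\defproblem{\CCO}
{A matrix $\bm A\in\Sigma^{m\times n}$, integers $k\ge1$ and $B,\ell\ge0$, and relations $R_1,\dots,R_m\subseteq\Sigma^k$.}
{Find a set $O\subseteq[n]$ with $|O|\le\ell$, a partition $I_1,\dots,I_k$ of $[n]\setminus O$, and centers $\bm c_1,\dots,\bm c_k\in\Sigma^m$ with $(\bm c_1[h],\dots,\bm c_k[h])\in R_h$ for all $h\in[m]$ and $\sum_{i=1}^k\sum_{j\in I_i}d_H(\bm a^j,\bm c_i)\le B$, or report that none exist.}

In both problems the double sum is called the \emph{cost}. Following~\cite{BFGS}, we take the clusters $I_i$ to be non-empty, so we may assume $k\le n$.\footnote{To allow empty clusters in the constrained problem, try the $2^k$ choices for the set of non-empty clusters and project the relations onto it.} Relations are stored so that a membership test takes $O(k)$ time.\footnote{For $B\ge1$, lookup tables can be built in time $O(k|\Sigma|^km)$, which is within our bound. For $B=0$, neither our bound nor that of~\cite{BFGS} counts the time to read the relations.}

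\begin{theorem}\label{thm:cco}
There is a deterministic algorithm that solves \CCO{} in time
\[(B+1)^{O(kB)}\,|\Sigma|^{kB}\cdot O(k\,n^{3k+1}m).\]
\end{theorem}

This implies the bound $(kB)^{O(kB)}|\Sigma|^{kB}\cdot n^{O(k)}\cdot m^2$ of~\cite{BFGS}, and so also the consequences for robust low-rank approximation that are drawn from it there. Our proofs of the two theorems use no outside results.

\paragraph{Related Work.}
Marx~\cite{Marx} developed subhypergraph enumeration for \textsc{Closest Substring} and \textsc{Consensus Patterns}. Its analysis rests on Shearer's entropy lemma, following Friedgut and Kahn~\cite{FK}. The method was applied to one cluster with outliers by Boucher, Lo and Lokshtanov~\cite{BLL}, and to several clusters in~\cite{FGPan,FGS}. Fomin, Golovach and Purohit~\cite{FGPur} used it to list all potential centers of a cheap cluster, which is the earlier statement closest to our Lemma~\ref{lem:list}. Constrained clustering without outliers comes from~\cite{FGLPS}.

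Several parts of our argument are borrowed. The idea of guessing a member of a cluster, and the observation that the center need only differ from it where at least half of the cluster does, go back to Marx. The version of this observation for constrained centers, the greedy choice of outliers, and the reduction in Section~\ref{sec:rows} are from~\cite{BFGS}. Comparing the weight of a hidden subfamily with the total weight is the standard analysis of iterative reweighting, as in Clarkson's algorithm for linear programming~\cite{Clarkson}. Our prices resemble the inverse relative degrees used to sample database joins~\cite{KHFH,WT}. Joins also admit an elementary branching algorithm~\cite{CIS}, but it works with one given pattern, and its running time is expressed through a worst-case output size that must be bounded separately. What we add is the search tree of Lemma~\ref{lem:list}, and the observation that it can be run for each cluster separately in spite of the constraints.

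\paragraph{Paper Outline.}
Section~\ref{sec:tech} explains the idea. Theorem~\ref{thm:cco} is proved in Section~\ref{sec:cco} and Theorem~\ref{thm:fs} in Section~\ref{sec:rows}. Section~\ref{sec:concl} contains closing remarks.

\section{Our Techniques}\label{sec:tech}

Guess one representative column from each cluster. The representatives can serve as centers, except in two kinds of rows: those where they violate the relation, and those where at least half of some cluster disagrees with its representative. There are at most $B$ such rows in total. Rows of the first kind can be read off the input. Those of the second kind form, for each cluster, a set of the following type.

\begin{definition}
Let $\mathcal S=(S_j)_{j\in J}$ be a family of subsets of $[m]$, with repetitions allowed. A set $P\subseteq[m]$ is \emph{popular} in $\mathcal S$ if there is a non-empty $I\subseteq J$, called a \emph{witness}, such that every $h\in P$ lies in $S_j$ for at least $|I|/2$ indices $j\in I$.
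\end{definition}

The witness may be a tiny part of the family, so the elements of a popular set can be rare. We therefore allow the search to pick any element, but charge for it. An element that lies in a $1/q$ fraction of the sets, by weight, multiplies the \emph{price} of the branch by $q$. It also multiplies the weights of the sets containing it by $q$. If the sets are small, then few elements are cheap, so few branches have a low price. On the other hand, the total weight at most doubles in each step, while along a popular set some member of the witness reaches weight at least the square root of the price. Hence popular sets have a low price.

For comparison, the proof in~\cite{BFGS} forms a hypergraph with an edge for each $k$-tuple of columns and bounds the fractional cover number of the part induced by a solution. It reduces this part to $O(\log B)$ edges using Chernoff bounds, generates all hypergraphs of that size, and runs Marx's algorithm on each. Our search never needs to know which members of the witness contain which elements. Thus there is no pattern to sparsify, guess or match, and no entropy inequality is needed to count its occurrences.

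\section{The Algorithm for \CCO}\label{sec:cco}

\subsection{Structural Lemma}

A \emph{choice of representatives} is a tuple $(j_1,\dots,j_k)$ of distinct indices in $[n]$. Given such a choice, put $\bm x_i=\bm a^{j_i}$ and
\[
Q=\{h\in[m] : (\bm x_1[h],\dots,\bm x_k[h])\notin R_h\},\qquad
S^i_j=\{h\in[m] : \bm a^j[h]\ne\bm x_i[h]\}.
\]
Let $\mathcal S_i$ be the family of the sets $S^i_j$, indexed by those $j\in[n]$ for which $|S^i_j|\le B$.

\begin{lemma}\label{lem:struct}
Consider a solution with clusters $I_1,\dots,I_k$ and centers $\bm c_1,\dots,\bm c_k$, and choose representatives $j_i\in I_i$. There are sets $P_1,\dots,P_k$, with $P_i$ popular in $\mathcal S_i$, such that
\begin{enumerate}
\item the set $D=Q\cup P_1\cup\dots\cup P_k$ has at most $B$ elements, and
\item replacing $\bm c_i[h]$ by $\bm x_i[h]$ for all $i\in[k]$ and all $h\notin D$ again gives a solution.
\end{enumerate}
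\end{lemma}

\begin{proof}
We have $S^i_{j_i}=\emptyset$, and $|S^i_j|\le d_H(\bm a^j,\bm c_i)+d_H(\bm x_i,\bm c_i)\le B$ for every other $j\in I_i$. So every $j\in I_i$ is an index of $\mathcal S_i$. Let $P_i$ be the set of rows in which at least half of the columns of $I_i$ differ from $\bm x_i$. Then $P_i$ is popular in $\mathcal S_i$, with witness $I_i$.

In a row of $Q$, some representative differs from its center, because the centers satisfy the relation. In a row of $P_i$, two columns of $I_i$ differ, so one of them differs from $\bm c_i$. Thus every row of $D$ contributes at least $1$ to the cost, and $|D|\le B$.

Let $h\notin D$. The replacement respects $R_h$, since $h\notin Q$. For each $i$, more than half of the columns of $I_i$ have the symbol $\bm x_i[h]$ in row $h$, since $h\notin P_i$. Hence the replacement does not increase the cost.
\end{proof}

\subsection{Listing Popular Sets}

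Put $N=4^Bn^2$ and $\Lambda=(B+1)^BN$.

\begin{lemma}\label{lem:list}
Let $\mathcal S=(S_j)_{j\in J}$ be a family of at most $n$ subsets of $[m]$, each of size at most $B$. In time $(B+1)^{O(1)}\cdot O(\Lambda nm)$ one can compute a list of at most $\Lambda$ sets that includes every popular set of size at most $B$.
\end{lemma}

\begin{proof}
We build a search tree. A node holds a set $P\subseteq[m]$, positive integer weights $(w_j)_{j\in J}$, and a positive integer price $\pi$. At the root, $P=\emptyset$ and the weights and the price are all $1$. At a node with $|P|<B$, compute
\[
W=\sum_{j\in J}w_j,\qquad W_h=\sum_{j:\,h\in S_j}w_j,\qquad q_h=\lceil W/W_h\rceil
\]
for every $h\in\bigl(\bigcup_jS_j\bigr)\setminus P$. For each such $h$, form a child by the following rule.
\begin{center}
\emph{Add $h$ to $P$, and multiply by $q_h$ both the price and every $w_j$ with $h\in S_j$.}
\end{center}
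Discard the child if its price exceeds $N$. The list consists of the sets $P$ at all nodes of the tree.

\medskip\noindent\emph{The tree is small.} At every node with $|P|<B$,
\begin{equation}\label{eq:few}
\sum_h\frac1{q_h}\le\sum_h\frac{W_h}{W}\le\frac1W\sum_{j\in J}w_j|S_j|\le B .
\end{equation}
By induction on $t$, the sum of $1/\pi$ over the nodes of depth $t$ is therefore at most $B^t$. Each term is at least $1/N$, so the tree has at most $N(1+B+\dots+B^B)\le\Lambda$ nodes.

\medskip\noindent\emph{The weights are small.} Applying the rule changes the total weight from $W$ to
\begin{equation}\label{eq:double}
W+(q_h-1)W_h\le 2W .
\end{equation}
So after at most $B$ applications, every weight is at most $2^Bn$.

\medskip\noindent\emph{Popular sets are reached.} Let $P$ be popular with witness $I$, and let $|P|\le B$. Starting at the root, apply the rule to the elements of $P$ in any order, ignoring the limit on the price. This is possible because each of them lies in some $S_j$. Let $q_h\ge1$ now denote the factor used when $h$ is added. At the end, $\pi=\prod_{h\in P}q_h$ and $w_j=\prod_{h\in P\cap S_j}q_h$. Each factor $q_h$ occurs in $w_j$ for at least half of the $j\in I$, so
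\begin{equation}\label{eq:cheap}
\pi^{|I|/2}\le\prod_{j\in I}w_j\le(2^Bn)^{|I|}.
\end{equation}
Thus $\pi\le N$. Prices never decrease along a branch, so no node on this branch is discarded, and $P$ is listed.

\medskip
Creating a node and computing the prices of all its potential children takes $O(nm)$ arithmetic operations. By~\eqref{eq:double} and the limit on the price, the operands have $O(B+\log n)$ bits, so each operation takes time $(B+1)^{O(1)}$ on a word RAM.
\end{proof}

\subsection{The Algorithm}

For every choice of representatives $(j_1,\dots,j_k)$, do the following.
\begin{enumerate}
\item Compute $Q$. For each $i\in[k]$, apply Lemma~\ref{lem:list} to $\mathcal S_i$ to get a list $\mathcal L_i$.
\item For each $(P_1,\dots,P_k)\in\mathcal L_1\times\dots\times\mathcal L_k$ such that $D=Q\cup P_1\cup\dots\cup P_k$ has size at most $B$, generate all tuples $(\bm c_1,\dots,\bm c_k)$ that agree with $(\bm x_1,\dots,\bm x_k)$ in the rows outside $D$. Keep those that satisfy all relations.
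\item For each tuple kept, put $j_i$ into cluster $i$ for every $i$. Of the other $n-k$ columns, declare as outliers the $\min\{\ell,n-k\}$ that are farthest from their nearest center, and assign each remaining one to a nearest center. If the cost is at most $B$, return this solution.
\end{enumerate}
If nothing is returned, report that there is no solution.

\subsection{Analysis}

Whatever the algorithm returns is a solution by construction. Conversely, suppose that a solution exists, and consider an iteration with $j_i\in I_i$ for all $i$. The sets $P_i$ of Lemma~\ref{lem:struct} are popular and have size at most $B$, so $P_i\in\mathcal L_i$. Step~2 therefore generates and keeps the centers of the modified solution in that lemma. Step~3 finds a cheapest clustering with these centers among those that have at most $\ell$ outliers and put each $j_i$ into cluster $i$. The modified solution is one such clustering, so the cost found is at most $B$.

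\subsection{Time Complexity}

There are at most $n^k$ choices of representatives. For each, Step~1 makes $k$ calls to Lemma~\ref{lem:list}, and Step~2 examines at most $\Lambda^k$ sets $D$, with at most $|\Sigma|^{kB}$ tuples of centers for each. A tuple is generated, tested and evaluated in time $O(knm)$, using counting sort on the distances. Since $\Lambda^k=(4B+4)^{kB}n^{2k}$, the total time is
\[(B+1)^{O(kB)}\,|\Sigma|^{kB}\cdot O(k\,n^{3k+1}m).\]
This proves Theorem~\ref{thm:cco}.

\section{Clustering with Row Outliers}\label{sec:rows}

To deduce Theorem~\ref{thm:fs} we use the reduction of~\cite{BFGS}: transpose the matrix, and group the features by the $k$ symbols that the centers have in them. We guess which groups occur, so that all clusters are non-empty.

Let $(\bm A,k,B,\ell)$ be an instance of \FS{} with $k\le n$. Assume $\ell<m$, as otherwise all rows can be discarded. For each non-empty $T\subseteq\Sigma^k$, define an instance $\mathcal I_T$ of \CCO{} as follows. Its matrix is the transpose of $\bm A$, the values $B$ and $\ell$ are unchanged, and it has $|T|$ clusters, indexed by the elements of $T$. Each of its $n$ relations is
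\[\bigl\{(s[i])_{s\in T} : i\in[k]\bigr\}.\]

\begin{lemma}\label{lem:red}
The instance $(\bm A,k,B,\ell)$ has a solution if and only if some $\mathcal I_T$ has a solution.
\end{lemma}

\begin{proof}
We show that both statements are equivalent to the existence of a set $O\subseteq[m]$ with $|O|\le\ell$ and maps $\alpha\colon[n]\to[k]$ and $\tau\colon[m]\setminus O\to\Sigma^k$ such that
\begin{equation}\label{eq:sym}
\bigl|\{(h,j)\in([m]\setminus O)\times[n] : \bm a^j[h]\ne\tau(h)[\alpha(j)]\}\bigr|\le B .
\end{equation}

For \FS, use the correspondence $I_i=\alpha^{-1}(i)$ and $\bm c_i[h]=\tau(h)[i]$. The left side of~\eqref{eq:sym} is then the cost. If a cluster is empty, then another has at least two columns, because $k\le n$. Moving one of them to the empty cluster and copying its center preserves the cost, so empty clusters can be eliminated.

In $\mathcal I_T$, centers $(\bm z_s)_{s\in T}$ satisfy the relations exactly when there is a map $\alpha\colon[n]\to[k]$ with $\bm z_s[j]=s[\alpha(j)]$ for all $s$ and $j$. A partition of $[m]\setminus O$ into non-empty clusters indexed by $T$ is the same as a map $\tau$ with image $T$. Row $h$ of $\bm A$ is then compared with $\bm z_{\tau(h)}$, so the cost is again the left side of~\eqref{eq:sym}. Finally, every $\tau$ has a non-empty image, because $\ell<m$.
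\end{proof}

Let $K=|\Sigma|^k$. There are fewer than $2^K$ instances $\mathcal I_T$, each with $m$ columns, $n$ rows and at most $K$ clusters. By Theorem~\ref{thm:cco}, they can all be built and solved in time $f(k,B,|\Sigma|)\cdot m^{3K+1}\cdot n$ for a computable $f$. The proof of Lemma~\ref{lem:red} turns a solution of any of them into a solution of the original instance within the same bound. This proves Theorem~\ref{thm:fs}.

\section{Conclusion}\label{sec:concl}

We obtained the algorithms of~\cite{BFGS} for \FS{} and \CCO{} from a majority argument and one search tree. The factor $n^2$ in the size of the list in Lemma~\ref{lem:list} is unavoidable for $B\ge2$: in a family of $n$ distinct singletons, the union of any two is popular.

The search is not tied to majorities. Suppose that the sets $S_j$ have size at most $L$, and that a set $P$ of size at most $t$ has a fractional edge cover of weight at most $\rho$. This means that there are $\varphi_j\ge0$ with $\sum_j\varphi_j\le\rho$ and $\sum_{j:\,h\in S_j}\varphi_j\ge1$ for all $h\in P$. In place of~\eqref{eq:cheap} we get $\pi\le\prod_jw_j^{\varphi_j}\le(2^tn)^\rho$. So the tree with depth $t$ and price limit $(2^tn)^\rho$ reaches every such $P$, and by~\eqref{eq:few}, with $L$ in place of $B$, it has at most $(L+1)^t(2^tn)^\rho$ nodes. This may simplify other applications of subhypergraph enumeration.

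The exponent of $m$ in Theorem~\ref{thm:fs} is exponential in $k$, as it is in~\cite{BFGS}. The lower bound proved there under the Exponential Time Hypothesis excludes only exponents $o(k)$. We have not addressed this gap.

\end{document}
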